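\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in, bottom=1.2in, left=1.3in, right=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\newtheorem{notat}[defi]{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prp}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\cl}[1]{\overline{#1(K)}^{S}}

\title[Almost strong approximation without cohomology]{On almost strong approximation without Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

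\begin{abstract}
Cao and Wang proved that a connected linear algebraic group $G$ over a number field has almost strong approximation off any set of places which contains the archimedean ones and a positive density of places split in a certain field attached to $G$. We give a short deduction of this theorem from classical strong approximation, using neither Galois cohomology nor class field theory. A well-chosen maximal torus presents a reductive group as the quotient, by a connected subgroup, of a semidirect product of a simply connected group and a quasi-split torus. The closure of the rational points is then seen to be open, and so has finite index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Almost strong approximation and sets of positive density}
Fix a number field $K$, and write $\infty_K$ for its set of archimedean places. For a set $S$ of places, $\A_K^S$ is the restricted product of the completions $K_v$ with $v\notin S$. If $G$ is a linear algebraic $K$-group, $\cl{G}$ stands for the closure of $G(K)$ in $G(\A_K^S)$.

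\begin{defi}
The group $G$ has \textbf{strong approximation} (SA) off $S$ when $\cl{G}$ is all of $G(\A_K^S)$. Following \cite{RT25}, it has \textbf{almost strong approximation} (ASA) off $S$ when $\cl{G}$ is of finite index in $G(\A_K^S)$.
\end{defi}

\begin{notat}\label{notation}
For $G$ connected, $G^{red}$ is the quotient of $G$ by its unipotent radical. We write $Z$ for the maximal central torus of $G^{red}$, $G^{ss}$ for its derived group, $G^{sc}$ for the universal covering of $G^{ss}$, and $\rho:G^{sc}\to G^{red}$ for the natural map. Put
\[
Q:=\mathrm{Ker}\bigl(G^{sc}\times Z\to G^{red},\ (g,z)\mapsto\rho(g)z\bigr).
\]
This is a finite central subgroup, with character group $\hat Q$.
\end{notat}

The starting point of the subject is the simply connected case.

\begin{thm}[Kneser, Platonov]\label{thm-SA}
A semi-simple simply connected $K$-group has (SA) off every infinite set of places.
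\end{thm}

This is \cite[Thm.~7.12]{PR94}. The non-compactness hypothesis there holds because the group is quasi-split at almost all places \cite[Thm.~6.7]{PR94}.

Beyond this case, the set $S$ has to be large. Prasad and Rapinchuk \cite{PR01} considered tori and generalized arithmetic progressions, and Rapinchuk and Tralle \cite{RT25} established (ASA) for reductive groups off suitable progressions. Cao and Wang then showed that only a density condition is needed.

\begin{thm}[{\cite[Thm.~1.9]{CW25}}]\label{thm-inner}
For a connected linear algebraic $K$-group $G$, let $L$ be the compositum of the minimal splitting field of $Z$ and of the minimal Galois extension of $K$ over which $G^{ss}$ is an inner form of a split group. If $S\supset\infty_K$ and the places of $S$ that split completely in $L$ have positive Dirichlet density, then $G$ has (ASA) off $S$.
\end{thm}

This is a special case of their main theorem, which is the result we reprove.

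\begin{thm}[{\cite[Thm.~1.10]{CW25}}]\label{thm-main}
For a connected linear algebraic $K$-group $G$, let $L/K$ be any finite Galois extension that splits $Z$ and $\hat Q$. If $S\supset\infty_K$ and the places of $S$ that split completely in $L$ have positive Dirichlet density, then $G$ has (ASA) off $S$.
\end{thm}

The proof below requires only positive \emph{upper} density.

\subsection{Almost strong approximation and open maps}
We know of two earlier approaches. Cao and Wang start from Demarche's description of the Brauer--Manin obstruction to strong approximation \cite{De11}. With local duality for complexes of tori, they turn (ASA) into the finiteness of a subgroup of $\mathrm{Br}(G)$, which they verify by hypercohomology. The revised version of \cite{RT25} proves Theorem \ref{thm-inner} for reductive groups in four stages: quasi-split tori, by class field theory and Chebotarev's theorem; all tori, by the Nakayama--Tate theorem; groups with simply connected derived group; and the general case.

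Both approaches keep track of the quotient $G(\A_K^S)/\cl{G}$. We show only that $\cl{G}$ is \emph{open}. This suffices by the finiteness of class numbers. Openness passes to quotients by connected subgroups for local reasons, so no obstruction has to be computed. For reductive $G$ we apply this to a single homomorphism
\[
G^{sc}\rtimes (R_{F/K}\Gm)^r\longrightarrow G.
\]
Here $F\supset L$ is a field over which some maximal $K$-torus of $G$ lies in a Borel subgroup; this is what makes the kernel connected. Hilbert's irreducibility theorem and a variance estimate allow us to choose the torus so that $S$ keeps positive upper density in $F$. Apart from Theorem \ref{thm-SA}, which every approach needs, the arithmetic input consists of the four classical facts stated in Section \ref{sec-prelim}.

Several ideas are borrowed. The closest is in Rapinchuk's work on the congruence subgroup problem \cite[Prop.~3.5 and \S5]{Ra26}: among many independent generic tori, one splits on a subset of $S$ of positive upper density. Proposition \ref{prop-torus} is a variant in which ``split'' becomes ``contained in a Borel subgroup''. Theorem \ref{thm-main} requires this change (Remark \ref{rem-SO}). Producing independent fields by Hilbert's theorem is Jarden's method for PAC fields \cite[\S18.6]{FJ08}. That (ASA) passes from a maximal torus to $G$ is proved through Brauer groups in \cite[Prop.~6.1]{CW25}, and the description of $G$ by $G^{sc}$ and a maximal torus underlies \cite{Bo98}. Lemma \ref{lem-Gm} is known (\cite[\S6]{CW25}, \cite[Prop.~3.2]{RT25}, \cite[\S4]{Ra26}); we prove it by Weber's classical argument with $L$-series.

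The Brauer group criterion \cite[Thm.~1.13]{CW25} is bypassed, not reproved. We do not treat its other applications, to sets of density zero and to numerical bounds for the index.

\section{Notations and classical results}\label{sec-prelim}

For a number field $F$, we write $\Gamma_F$ for its absolute Galois group. A Galois module is \textbf{split} over $F$ if $\Gamma_F$ acts trivially on it, and a torus is split over $F$ exactly when its cocharacter lattice $X_*(T)$ is. If $\Sigma$ is a set of places of a subfield of $F$, then $\Sigma_F$ is the set of places of $F$ above $\Sigma$.

Sums over places run over the finite places only, and $Nw$ is the order of the residue field at $w$. Limits in $s$ are taken as $s\to1^+$. Put $\ell(s):=\log\frac1{s-1}$. The \textbf{upper density} of a set $\Sigma$ of places of $F$ is
\[
\ud_F(\Sigma):=\limsup\ \ell(s)^{-1}\sum_{w\in\Sigma}Nw^{-s}.
\]

\begin{thm}[{\cite[Ch.~VIII, \S\S2--3]{La94}}]\label{thm-L}
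Let $\chi$ be a character of a ray class group of $F$. If $\chi\neq1$, then $L(s,\chi)$ stays bounded as $s\to1^+$. If $\chi=1$, it has a simple pole at $s=1$. In particular $\sum_wNw^{-s}=\ell(s)+O(1)$.
\end{thm}

The non-vanishing of $L(1,\chi)$ will not be needed.

\begin{thm}[Hilbert; {\cite[\S\S3.2--3.4]{Se08}, \cite[Cor.~12.2.3]{FJ08}}]\label{thm-HIT}
Let $V$ be a non-empty open subset of an affine space over $K$, and $Y\to V$ a finite \'etale cover with $Y$ geometrically integral. For every finite extension $E/K$ there is $x\in V(K)$ such that $Y_x\times_KE$ is the spectrum of a field.
\end{thm}

\begin{thm}[{\cite[Thm.~4.5]{Con12}}]\label{thm-open}
A surjective homomorphism $H\to G$ of linear algebraic $K$-groups with connected kernel induces an open map $H(\A_K^S)\to G(\A_K^S)$.
\end{thm}

Indeed, the homomorphism is smooth, hence open on $K_v$-points. It is onto on integral points at almost all $v$, by Lang's theorem over the residue field and Hensel's lemma.

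\begin{thm}[Finiteness of class numbers; {\cite[Thm.~5.1]{PR94}}]\label{thm-class}
If $G$ is a linear algebraic $K$-group and $S\supset\infty_K$, then $G(\A_K^S)=G(K)\cdot C$ for some compact subset $C$.
\end{thm}

\begin{coro}\label{cor-open}
If $S\supset\infty_K$ and $\cl{G}$ is open, then $G$ has (ASA) off $S$.
\end{coro}

\begin{proof}
The cosets $\cl{G}g$ are open and disjoint, and each of them meets the compact set $C$.
\end{proof}

\section{Two lemmas on Dirichlet density}

\begin{lem}\label{lem-Gm}
Let $\Sigma\supset\infty_F$ be a set of places of a number field $F$ with $\ud_F(\Sigma)>0$. Then the closure of $F^\times$ in $I:=\Gm(\A_F^\Sigma)$ is open.
\end{lem}

\begin{proof}
For a non-zero integral ideal $\mathfrak m$ prime to $\Sigma$, let $U_{\mathfrak m}\subset I$ be the group of unit ideles congruent to $1$ modulo $\mathfrak m$. These groups form a basis of neighbourhoods of $1$, so the closure of $F^\times$ is $\bigcap_{\mathfrak m}F^\times U_{\mathfrak m}$.

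The group $A_{\mathfrak m}:=I/F^\times U_{\mathfrak m}$ is the quotient of the ray class group modulo $\mathfrak m$ by the classes of the primes in $\Sigma$. Let $\chi$ run over its characters. The sum $\sum_\chi\chi(w)^k$ is $0$ or $|A_{\mathfrak m}|$, and it is $|A_{\mathfrak m}|$ for $w\in\Sigma$. Hence
\[
|A_{\mathfrak m}|\sum_{w\in\Sigma}Nw^{-s}
\le\sum_{w\nmid\mathfrak m}\sum_{k\ge1}\frac{\sum_\chi\chi(w)^k}{k\,Nw^{ks}}
=\log\prod_\chi L(s,\chi)\le\ell(s)+O(1)
\]
by Theorem \ref{thm-L}. Thus $|A_{\mathfrak m}|\le1/\ud_F(\Sigma)$, and we may choose $\mathfrak m$ with $|A_{\mathfrak m}|$ maximal. Then $F^\times U_{\mathfrak m}=F^\times U_{\mathfrak{mn}}\subset F^\times U_{\mathfrak n}$ for all $\mathfrak n$, so the closure is the open subgroup $F^\times U_{\mathfrak m}$.
\end{proof}

A set of positive density can have density zero in a given extension. The next lemma shows that this cannot happen in many independent extensions at once.

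\begin{lem}\label{lem-disjoint}
Let $\Sigma$ be a set of places of a number field $L$ with $\ud_L(\Sigma)>0$. Let $F_1,F_2,\dots$ be an infinite sequence of extensions of $L$ of degree $d$ such that $F_i\otimes_LF_j$ is a field for $i\neq j$. Then $\ud_{F_i}(\Sigma_{F_i})>0$ for some $i$.
\end{lem}

\begin{proof}
For a bounded function $\varphi$ on the finite places of $L$, put $\mu_s(\varphi):=\ell(s)^{-1}\sum_v\varphi(v)Nv^{-s}$. For a finite extension $F/L$, let $a_F(v)$ be the number of $L$-embeddings $F\to L_v$, that is, the number of places $w\mid v$ with $F_w=L_v$. Apart from finitely many ramified ones, the other places $w\mid v$ have $Nw\ge Nv^2$, so altogether they contribute $O(1)$ to $\sum_wNw^{-s}$. Therefore
\[
\mu_s(a_F)\to1\qquad\text{and}\qquad\ud_F(\Sigma_F)=\limsup\mu_s(1_\Sigma\,a_F).
\]

Put $a:=\frac1n(a_{F_1}+\dots+a_{F_n})$. We have $a_{F_i}a_{F_j}=a_{F_i\otimes_LF_j}$ for $i\ne j$, and $a_{F_i}^2\le d\,a_{F_i}$. So
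\[
\limsup\mu_s\bigl((1-a)^2\bigr)\le1-2+\frac{n(n-1)+nd}{n^2}=\frac{d-1}{n}.
\]
The pointwise inequality $1_\Sigma\le(1-a)^2+2\cdot1_\Sigma\,a$ now gives
\[
\ud_L(\Sigma)\le\frac{d-1}{n}+\frac2n\sum_{i=1}^n\ud_{F_i}(\Sigma_{F_i}).
\]
It remains to take $n>(d-1)/\ud_L(\Sigma)$.
\end{proof}

\section{Maximal tori of reductive groups}

In this section $G$ is a connected reductive $K$-group.

\begin{prp}\label{prop-torus}
Let $L/K$ be a finite extension with $\ud_L(S_L)>0$. There are a maximal $K$-torus $T\subset G$ and a finite extension $F/L$ such that $T_F$ lies in a Borel subgroup of $G_F$ and $\ud_F(S_F)>0$.
\end{prp}

\begin{proof}
Let $V\subset\mathrm{Lie}(G)$ be the dense open set of regular semi-simple elements. Each $x\in V$ is tangent to a unique maximal torus $T_x$, and a Borel subgroup $B$ contains $T_x$ if and only if $x\in\mathrm{Lie}(B)$. Let $\mathcal B$ be the $K$-variety of Borel subgroups of $G$, and consider the Grothendieck--Springer cover
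\[
Y:=\{(x,B)\in V\times\mathcal B\mid x\in\mathrm{Lie}(B)\}\longrightarrow V.
\]
The variety $Y$ is open in a vector bundle over $\mathcal B$, so it is geometrically integral. The map is surjective with finite fibres. After shrinking $V$, it is finite \'etale, of degree $d$ say.

By Theorem \ref{thm-HIT} we can choose $x_1,x_2,\ldots\in V(K)$ one after another, with fibres $Y_{x_i}=\mathrm{Spec}\,K_i$, so that every $L\otimes_KK_1\otimes_K\dots\otimes_KK_i$ is a field. Lemma \ref{lem-disjoint} applies to $\Sigma=S_L$ and the fields $F_i:=L\otimes_KK_i$, and gives an index $i$ with $\ud_{F_i}(S_{F_i})>0$. Take $T=T_{x_i}$ and $F=F_i$. The fibre $Y_{x_i}$ has an $F$-point, which is the required Borel subgroup.
\end{proof}

For a maximal torus $T\subset G$, the group $T^{sc}:=\rho^{-1}(T)$ is a maximal torus of $G^{sc}$. We regard $X_*(T^{sc})$ and $X_*(Z)$ as sublattices of $X_*(T)$. The following lemma is an explicit form of a familiar property of permutation lattices.

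\begin{lem}\label{lem-lattice}
Suppose that $F$ splits $Z$ and $\hat Q$, and that $T_F$ lies in a Borel subgroup $B$ of $G_F$. Then
\[
X_*(T)=X_*(T^{sc})+X_*(T)^{\Gamma_F}.
\]
\end{lem}

\begin{proof}
Put $X_0:=X_*(T^{sc})\oplus X_*(Z)$. The isogeny $T^{sc}\times Z\to T$ has kernel $Q$, so $X_*(T)/X_0\cong\mathrm{Hom}(\hat Q,\QQ/\ZZ)$ as Galois modules. Hence $\Gamma_F$ acts trivially on this finite quotient. It also fixes $X_*(Z)$, and it permutes the simple coroots $\alpha_i^\vee$ determined by $B$, which form a basis of $X_*(T^{sc})$.

Write $\lambda\in X_*(T)$ as $z+\sum_ic_i\alpha_i^\vee$, with $z\in X_*(Z)\otimes\QQ$ and $c_i\in\QQ$. Subtracting an element of $X_*(T^{sc})$, we may assume $0\le c_i<1$ for all $i$. For $\sigma\in\Gamma_F$ we have
\[
\sigma\lambda-\lambda=\sum_i(c_{\sigma^{-1}(i)}-c_i)\,\alpha_i^\vee\in X_0.
\]
The coefficients are integers of absolute value less than $1$, so $\sigma\lambda=\lambda$.
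\end{proof}

\section{The proofs of Theorem \ref{thm-main} and Theorem \ref{thm-inner}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Corollary \ref{cor-open}, it is enough to show that $\cl{G}$ is open. By the Levi decomposition, the $K$-variety $G$ is the product of $G^{red}$ and an affine space, and $K$ is dense in $\A_K^S$. So we may assume that $G$ is reductive.

Above a place that splits completely in $L$ there is a place of $L$ of the same norm, so $\ud_L(S_L)>0$. Choose $T$ and $F\supset L$ as in Proposition \ref{prop-torus}. Let $\lambda_1,\dots,\lambda_r$ be a basis of $X_*(T)^{\Gamma_F}$, and put
\[
P:=(R_{F/K}\Gm)^r,\qquad\text{so that}\qquad X_*(P)=\ZZ[\Gamma_K/\Gamma_F]^r.
\]
Sending the coset $\sigma\Gamma_F$ in the $j$-th factor to $\sigma\lambda_j$ defines a $K$-homomorphism $f:P\to T$. By Lemma \ref{lem-lattice}, the homomorphism of tori
\[
m_0:T^{sc}\times P\to T,\qquad(t,p)\mapsto\rho(t)f(p)
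\]
is surjective on cocharacters. Over $\overline K$ it is therefore the projection onto a direct factor. In particular it is surjective, with connected kernel.

Let $P$ act on $G^{sc}$ through $f$ and the conjugation action of $G$. Then $m_0$ extends to a homomorphism
\[
m:H:=G^{sc}\rtimes P\to G,\qquad(g,p)\mapsto\rho(g)f(p).
\]
Its image contains $G^{ss}$ and $T$, so $m$ is surjective. If $m(g,p)=1$, then $\rho(g)\in T$, that is, $g\in T^{sc}$. Hence $\mathrm{Ker}(m)=\mathrm{Ker}(m_0)$ is connected.

As a variety, $H$ is $G^{sc}\times P$. Since $S$ is infinite, Theorem \ref{thm-SA} gives
\[
\cl{H}=G^{sc}(\A_K^S)\times\cl{P}.
\]
This subgroup is open by Lemma \ref{lem-Gm}, because $P(K)=(F^\times)^r$, $P(\A_K^S)=\Gm(\A_F^{S_F})^r$ and $\ud_F(S_F)>0$. By Theorem \ref{thm-open}, its image under $m$ is an open subgroup of $G(\A_K^S)$. By continuity this image lies in $\cl{G}$, which is therefore open.
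\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inner}]
As in \cite{CW25}, we check that $L$ splits $\hat Q$. Let $D$ be the center of $G^{sc}$. Over $L$, the group $G^{ss}$ is a twist of a split group $G_0$ by inner automorphisms, and $G^{sc}$ is the corresponding twist of $G_0^{sc}$. Inner automorphisms fix the center, so $D_L$ is isomorphic to the center of $G_0^{sc}$, which lies in a split torus. Thus $Q_L\subset D_L\times Z_L$ embeds in a split torus, and $\Gamma_L$ acts trivially on $\hat Q$. Now apply Theorem \ref{thm-main}.
\end{proof}

\begin{rem}\label{rem-SO}
One cannot ask for $T_F$ to be split in Proposition \ref{prop-torus}. Let $q$ be a non-degenerate quadratic form of even dimension at least $4$ whose signed discriminant $\Delta$ is not a square. Take $G=\mathrm{SO}(q)$, and let $S$ consist of $\infty_K$ and the places inert in $K(\sqrt\Delta)$. Then $Z=1$ and $\hat Q=\ZZ/2$, so Theorem \ref{thm-main} applies with $L=K$. But no maximal torus of $G$ splits at any finite place of $S$.
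\end{rem}

\end{document}
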